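\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{fullpage}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\ul}[1]{\underline{#1}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title{Positive Density of Integral Hilbert Sets: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Behajaina, D\`ebes and Widmer recently showed that, over the ring of integers of a global field, every integral Hilbert set contains a subset of positive density for the Weil height. We give a short proof of this theorem in full generality, and of their extension of the Ekedahl--Poonen formula. Their precise count of integers of bounded height in a residue class is replaced by a volume comparison and the pigeonhole principle, which treat number fields and function fields together. The sieve is carried out by specializing one variable at a time, and the class group plays no role. Hilbert's irreducibility theorem is needed only in its qualitative form.
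\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Hilbert's irreducibility theorem provides specializations of a polynomial that remain irreducible over a global field $K$. This note is about specializations that remain irreducible over the ring of integers. Our purpose is to simplify the proof of the main theorem of \cite{BDW26}, which is Theorem \ref{thm:main} below. We first state it, and then compare the ingredients of the two proofs.

Throughout, $K$ is a finite extension of $\mathbb Q$ or $\mathbb F_q(u)$, and $\cO$ is the integral closure in $K$ of $\mathbb Z$ or $\mathbb F_q[u]$. A \emph{prime} is a nonzero prime ideal of $\cO$, and $\Nm(\fa)=\#(\cO/\fa)$. The density $\mu$ on $\cO^k$ is the one of \cite{BDW26}, defined by the Weil height; see \S\ref{ssec:density}.

\subsection{On integral Hilbert sets}
Let $\ul T=(T_1,\dots,T_k)$ and $\ul Y=(Y_1,\dots,Y_n)$, with $k,n\ge1$. For $P\in\cO[\ul T,\ul Y]$ and $\ul t\in\cO^k$, let $\fc(\ul t)$ be the ideal generated by the coefficients of $P(\ul t,\ul Y)$, and put
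\[
\ff=\sum_{\ul t\in\cO^k}\fc(\ul t).
\]
A \emph{fixed divisor} of $P$ is a nonzero nonunit $a\in\cO$ that divides $P(\ul t,\ul Y)$ for all $\ul t\in\cO^k$, that is, one with $\ff\subset a\cO$.

\begin{thm}[{\cite[Theorem 1.2]{BDW26}}]\label{thm:main}
Suppose that $P_1,\dots,P_s\in\cO[\ul T,\ul Y]$ are irreducible in $K[\ul T,\ul Y]$ and have positive degree in $\ul Y$, and that $P=P_1\cdots P_s$ has no fixed divisor. Then there is a subset of $\cO^k$, whose density exists and is positive, such that for each $\ul t$ in it:
\begin{enumerate}
\item[(i)] $P_1(\ul t,\ul Y),\dots,P_s(\ul t,\ul Y)$ are irreducible in $K[\ul Y]$;
\item[(ii)] no nonunit of $\cO$ divides $P(\ul t,\ul Y)$.
\end{enumerate}
\end{thm}

The tuples satisfying (i) and (ii) form the \emph{integral Hilbert set} of $P_1,\dots,P_s$. It was shown to be Zariski-dense in \cite[Corollary 1.4]{BDK25}, following \cite{BDKN22}. For $\cO=\mathbb Z$, Theorem \ref{thm:main} is due to Bodin and D\`ebes \cite[Theorem 1.7]{BD23}.

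If $\cO$ is not principal, $\ff$ may be a proper ideal although there is no fixed divisor. In \cite{BDW26} this is handled with finiteness and approximation lemmas from \cite{BDK25}. We arrange instead that
\begin{equation}\label{eq:goal}
\fc(\ul t)=\ff .
\end{equation}
This can be checked one prime at a time. It implies (ii), since a nonunit dividing $P(\ul t,\ul Y)$ would then be a fixed divisor. Over $\mathbb Z$, the existence of solutions of \eqref{eq:goal} already follows from \cite[Theorem 1.1]{BD23}.

\subsection{On coprime values}
As in \cite{BD23,BDW26}, the density comes from the formula of Ekedahl \cite{Eke91} and Poonen \cite{Poo03}, which we also reprove.

\begin{thm}[{\cite[Theorem 1.3]{BDW26}}]\label{thm:EP}
Let $Q_1,\dots,Q_\ell\in\cO[\ul T]$ be nonzero and coprime in $K[\ul T]$, and let $c_\fp$ be the number of their common zeros in $(\cO/\fp)^k$. The set of $\ul t\in\cO^k$ such that no prime divides all of $Q_1(\ul t),\dots,Q_\ell(\ul t)$ has density
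\[
\prod_\fp\Big(1-\frac{c_\fp}{\Nm(\fp)^k}\Big).
\]
\end{thm}

The difficulty is to show that large primes rarely divide all the values. We keep Poonen's idea \cite[Lemma 5.1]{Poo03}: eliminate a variable, and use that a nonzero value of the eliminant has few large prime factors. See \cite{Bha14,BSW26} for quantitative versions in dilates of a fixed region. We organize the argument around the first variable whose specialization makes $P$ vanish modulo $\fp$, as one does to prove the Schwartz--Zippel lemma. One observation then covers primes of all sizes. It replaces the dimension argument, the Lachaud--Rolland bound, the three preliminary reductions and the induction used in \cite[\S\S4--5]{BDW26}.

\subsection{On heights in residue classes}
The longest part of \cite{BDW26} proves an asymptotic formula, with an error term uniform in the modulus, for the number of integers of bounded height in a residue class. It uses o-minimal lattice point counting for number fields and a separate Riemann--Roch analysis for function fields. The sieve needs much less: equidistribution for each \emph{fixed} modulus, and a uniform \emph{upper bound}. These form Proposition \ref{prop:count}. The error terms of \cite[Theorem 2.2(1)]{BDW26} are neither used nor reproved here.

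\subsection{On irreducibility over the field}
To obtain (i), the authors of \cite{BDW26} appeal to the effective irreducibility theorem \cite[Theorem 1.1]{PS24}. In its arXiv version, that theorem is stated for $k=n=1$ and counts integers in boxes, so we do not rely on it. We force (i) by congruences on $\ul t$, following the classical idea that Hilbert sets contain arithmetic progressions \cite{Sch65,Fri74}. We include the argument in order to cover several variables and inseparable polynomials. Apart from basic algebra and number theory, the only results we quote are the following two.

\smallskip
\noindent\emph{Hilbert's theorem} \cite[Chapter 13 and Proposition 12.4.3]{FJ08}. If $f_1,\dots,f_m\in K[\ul T,X]$ are irreducible in $K(\ul T)[X]$ and $0\ne g\in K[\ul T]$, then there is $\ul t_0\in K^k$ such that $g(\ul t_0)\neq0$ and each $f_i(\ul t_0,X)$ is irreducible in $K[X]$.

\smallskip
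\noindent\emph{Chebotarev's theorem} \cite[Chapter 6]{FJ08}. Each element of the Galois group of a finite Galois extension of $K$ is a Frobenius element above infinitely many unramified primes.

\medskip
Proposition \ref{prop:count} is stated in Section \ref{sec:heights} and proved in Section \ref{sec:count}. Section \ref{sec:main} proves Theorems \ref{thm:EP} and \ref{thm:main}, using a sieve lemma that is established in Section \ref{sec:sieve}.

\section{Heights and residue classes}\label{sec:heights}

\subsection{Heights}
Let $S$ be the set of places of $K$ above the infinite place of $\mathbb Q$ or $\mathbb F_q(u)$, and let $r=\#S$. For $v\in S$, let $\|\cdot\|_v$ be the normalized absolute value of $K_v$, which for complex $v$ is the square of the usual one. We use two standard facts. Every nonzero ideal of $\cO$ is a discrete cocompact subgroup of $K_\infty=\prod_{v\in S}K_v$, and the product formula reads
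\begin{equation}\label{eq:product}
\prod_{v\in S}\|x\|_v=\Nm(x\cO)\qquad(0\ne x\in\cO).
\end{equation}
For $x=(x_v)\in K_\infty$ we write $\|x\|_v=\|x_v\|_v$ and
\[
H(x)=\prod_{v\in S}\max(1,\|x\|_v).
\]
On $\cO$, this is the relative multiplicative Weil height.

\subsection{Density}\label{ssec:density}
For $\mathcal A\subset\cO^k$ and $B\ge2$, let $\mathcal A_B$ be the set of points of $\mathcal A$ whose coordinates all have height at most $B$. Put
\[
\mu_B(\mathcal A)=\frac{\#\mathcal A_B}{(\#\cO_B)^k},\qquad \mu(\mathcal A)=\lim_{B\to\infty}\mu_B(\mathcal A)\quad\text{if the limit exists.}
\]
For function fields, \cite{BDW26} takes the limit along a geometric progression containing all heights of elements of $\cO$, which gives the same notion.

\subsection{Main estimate}

\begin{prop}\label{prop:count}
Let $\fa$ be a nonzero ideal of $\cO$ and let $a\in\cO$. Then:
\begin{enumerate}
\item[(a)] $\mu(a+\fa)=\Nm(\fa)^{-1}$;
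\item[(b)] $\mu_B(a+\fa)\ll\Nm(\fa)^{-1}+B^{-1/2}$, with an implied constant independent of $a$, $\fa$ and $B$.
\end{enumerate}
\end{prop}

\section{Proof of Proposition \ref{prop:count}}\label{sec:count}

We cut the region $Z(B)=\{x\in K_\infty\mid H(x)\le B\}$ into dyadic cells. Partitioning such regions is a familiar device; see for instance \cite{Wid16}.

\subsection{Volumes}
Give each $K_v$ the Haar measure for which the unit ball has volume $1$, and set $V(B)=\vol Z(B)$. Fix $\lambda>1$ in the value group of every $\|\cdot\|_v$: take $2$ for a number field, and a suitable power of $q$ for a function field. A ball of radius $\lambda^e$ in $K_v$ then has volume $\lambda^e$. The \emph{cells}
\[
\Omega_{\ul e}=\{x\in K_\infty\mid \lambda^{e_v-1}<\max(1,\|x\|_v)\le\lambda^{e_v}\text{ for all }v\in S\},\qquad \ul e\in\mathbb Z_{\ge0}^S,
\]
partition $K_\infty$. Call $m=\sum_v e_v$ the \emph{level} of $\Omega_{\ul e}$. There are $\asymp(m+1)^{r-1}$ cells of level $m$. Each has volume $\asymp\lambda^m$, and $\lambda^{m-r}<H\le\lambda^m$ on it. Summing over the levels, we find that
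\begin{equation}\label{eq:volume}
V(B)\asymp B(\log B)^{r-1},
\end{equation}
and that $Z(B)$ meets $O((\log B)^r)$ cells, of total volume $O(V(B))$.

The set $E_R=\{x\mid\min_v\|x\|_v\le R\}$ meets only $O_R((m+1)^{r-2})$ cells of level $m$, since some $e_v$ must be bounded. (If $r=1$, it meets none for large $m$.) So for fixed $R$ and $\gamma$,
\begin{equation}\label{eq:cusp}
\vol\big(Z(\gamma B)\cap E_R\big)=o(V(B))\qquad(B\to\infty).
\end{equation}

\subsection{Proof of (a)}
Let $F$ be a bounded measurable fundamental domain for $\fa$ in $K_\infty$. For $x\in K_\infty$, let $[x]$ be the point of $a+\fa$ with $x-[x]\in F$. The set $W=\{x\mid H([x])\le B\}$ has volume $\#(a+\fa)_B\cdot\vol F$.

Let $\theta>1$ be arbitrary if $K$ is a number field, and let $\theta=1$ if $K$ is a function field. Since $x-[x]$ is bounded, the ratio $H([x])/H(x)$ always lies in some fixed interval $[\gamma^{-1},\gamma]$. If $R$ is large enough, it lies in $[\theta^{-1},\theta]$ for $x\notin E_R$, by the triangle or the ultrametric inequality. Hence
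\[
Z(B/\theta)\setminus E_R\ \subset\ W\ \subset\ Z(\theta B)\cup\big(Z(\gamma B)\cap E_R\big).
\]
For a function field, \eqref{eq:cusp} now gives $\vol W\sim V(B)$. For a number field, we have $H(x/\theta)\le\max(1,H(x)/\theta)$. Thus $Z(\theta B)\subset\theta Z(B)$ and $V(\theta B)\le\theta^{[K:\mathbb Q]}V(B)$ for all $B\ge1$, and the same conclusion follows on letting $\theta\to1$. In both cases,
\[
\#(a+\fa)_B\sim V(B)/\vol F .
\]
The right side does not depend on $a$, which proves (a). Taking $\fa=\cO$ also gives $\#\cO_B\asymp V(B)$.

\subsection{Proof of (b)}
Fix $w\in S$ and a cell $\Omega_{\ul e}$ of level $m$, and put $\varepsilon=5^{-r}\lambda^{-m}\Nm(\fa)$. A ball of radius $\lambda^{e_w}$ in $K_w$ is covered by $O(1+1/\varepsilon)$ balls of radius $\varepsilon\lambda^{e_w}$, radii being measured by $\|\cdot\|_w$. If $x,y\in(a+\fa)\cap\Omega_{\ul e}$ have their $w$-coordinates in the same small ball, then
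\[
\prod_{v\in S}\|x-y\|_v\le4^r\varepsilon\lambda^m<\Nm(\fa).
\]
As $x-y\in\fa$, formula \eqref{eq:product} forces $x=y$. So the cell contains $O(1+\lambda^m/\Nm(\fa))$ points of $a+\fa$. Summing over the cells that meet $Z(B)$ gives
\[
\#(a+\fa)_B\ll(\log B)^r+V(B)/\Nm(\fa).
\]
Divide by $\#\cO_B\asymp V(B)$. By \eqref{eq:volume}, the first term becomes $O(B^{-1}\log B)=O(B^{-1/2})$. \qed

\section{Coprime values and integral Hilbert sets}\label{sec:main}

\subsection{The Ekedahl--Poonen formula in a residue class}\label{ssec:EP}
In this subsection, $P\in\cO[\ul T,\ul Y]$ is any nonzero polynomial with no nonconstant factor in $K[\ul T]$. For a prime $\fp$, set
\[
\cC_\fp=\{\ul t\in\cO^k\mid P(\ul t,\ul Y)\equiv0 \bmod \fp\}.
\]
This is a union of residue classes modulo $\fp$. Let $c_\fp$ be their number.

\begin{thm}\label{thm:class}
Let $\fm$ be a nonzero ideal of $\cO$ and let $\ul a\in\cO^k$. Let $\cR$ be the set of $\ul t\equiv\ul a\bmod\fm$ that lie in no $\cC_\fp$ with $\fp\nmid\fm$. Then
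\[
\mu(\cR)=\frac1{\Nm(\fm)^k}\prod_{\fp\nmid\fm}\Big(1-\frac{c_\fp}{\Nm(\fp)^k}\Big),
\]
and the product converges absolutely.
\end{thm}

Theorem \ref{thm:EP} is the case $\fm=\cO$, $P=\sum_iQ_i(\ul T)Y_1^i$. Summing over classes $\ul a$ gives the more general \cite[Theorem 4.1]{BDW26} as well. The proof rests on the next lemma, which is proved in Section \ref{sec:sieve}.

\begin{lem}\label{lem:sieve}
With implied constants depending only on $\cO$ and $P$, we have:
\begin{enumerate}
\item[(a)] $\mu_B(\cC_\fp)\ll\Nm(\fp)^{-2}$ if $\Nm(\fp)\le B^{1/2}$;
\item[(b)] $\mu_B\big(\bigcup_{\Nm(\fp)>B^{1/2}}\cC_\fp\big)\ll B^{-1/2}$.
\end{enumerate}
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:class}]
By Proposition \ref{prop:count}(a), a residue class of $\cO^k$ modulo $\fa$ has density $\Nm(\fa)^{-k}$. Letting $B\to\infty$ in Lemma \ref{lem:sieve}(a) therefore gives $c_\fp/\Nm(\fp)^k\ll\Nm(\fp)^{-2}$. Since $\sum_\fp\Nm(\fp)^{-2}<\infty$, the product converges absolutely.

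Define $\cR_M\supset\cR$ in the same way as $\cR$, but excluding only the $\cC_\fp$ with $\fp\nmid\fm$ and $\Nm(\fp)\le M$. By the Chinese remainder theorem, $\mu(\cR_M)$ is given by the stated formula with the product restricted to these primes. By the lemma,
\[
\mu_B(\cR_M\setminus\cR)\ll\sum_{\Nm(\fp)>M}\Nm(\fp)^{-2}+B^{-1/2}.
\]
Let $B\to\infty$, and then $M\to\infty$.
\end{proof}

\subsection{Two classical lemmas}
The first is the usual reduction of irreducibility to the absence of roots; compare \cite[Chapters 12--13]{FJ08}.

\begin{lem}\label{lem:roots}
Let $P\in\cO[\ul T,\ul Y]$ be irreducible in $K[\ul T,\ul Y]$, of positive degree in $\ul Y$. There are a nonzero $g\in\cO[\ul T]$ and finitely many $f_i\in\cO[\ul T][X]$, monic of degree $\ge2$ and irreducible over $K(\ul T)$, with the following property. If $\ul t\in K^k$, $g(\ul t)\ne0$ and no $f_i(\ul t,X)$ has a root in $K$, then $P(\ul t,\ul Y)$ is irreducible in $K[\ul Y]$.
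\end{lem}

\begin{proof}
Fix $D>\deg_{\ul Y}P$. Kronecker's substitution $G(\ul Y)\mapsto G^*=G(X,X^D,\dots,X^{D^{n-1}})$ is multiplicative. It maps the polynomials with all partial degrees $<D$ bijectively onto those of degree $<D^n$, and preserves their coefficients. Over an algebraic closure of $K(\ul T)$, write $P^*=h(\ul T)\prod_{j=1}^d(X-\alpha_j)$. The $\alpha_j$ are integral over $A=K[\ul T,1/h]$. For $I\subset\{1,\dots,d\}$, let $G_I(\ul Y)$ correspond to $\prod_{j\in I}(X-\alpha_j)$ under the bijection. Each partition of $\{1,\dots,d\}$ into nonempty sets $I,J$ is of one of two types.
\begin{enumerate}
\item Some coefficient $\beta$ of $G_I$ or $G_J$ is not in $K(\ul T)$. Choose $0\neq b\in\cO[\ul T]$ such that the minimal polynomial of $b\beta$ over $K(\ul T)$ lies in $\cO[\ul T][X]$. Take this polynomial as one of the $f_i$.
\item Both $G_I$ and $G_J$ have coefficients in $K(\ul T)$, hence in the integrally closed ring $A$. Then $P-hG_IG_J\ne0$, since $P$ is irreducible over $K(\ul T)$. Select one of its nonzero coefficients.
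\end{enumerate}
Let $g\in\cO[\ul T]$ be the product of $h$ and of numerators of the selected coefficients.

Suppose that $g(\ul t)\ne0$. Then $h(\ul t)\neq 0$, so $P(\ul t,\ul Y)$ is nonconstant, and $\ul T\mapsto\ul t$ extends to a $K$-homomorphism $\varphi\colon A[\alpha_1,\dots,\alpha_d]\to\overline K$. If $P(\ul t,\ul Y)$ has a nontrivial factorization over $K$, apply the substitution to it. Unique factorization in $\overline K[X]$ yields a partition $I,J$ such that
\[
P(\ul t,\ul Y)=h(\ul t)\,\varphi(G_I)\,\varphi(G_J),\qquad\varphi(G_I),\varphi(G_J)\in K[\ul Y].
\]
As $g(\ul t)\ne0$, this partition is not of the second type. So it is of the first, and $b(\ul t)\varphi(\beta)\in K$ is a root of the corresponding $f_i(\ul t,X)$.
\end{proof}

\begin{lem}\label{lem:local}
If $f\in K[X]$ is irreducible of degree $\ge2$, there are infinitely many primes $\fq$ such that $f$ has no root in the completion $K_\fq$.
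\end{lem}

\begin{proof}
If $f$ is separable, its Galois group is transitive on the roots, so its elements fix one root on average. The identity fixes more, hence some element fixes none (Jordan). Apply Chebotarev's theorem to this element: a root in $K_\fq$ would be fixed by the Frobenius.

If $f$ is inseparable, in characteristic $p$, then the field $L=K[X]/(f)$ satisfies $KL^p\ne L$. As $L$ is a global function field, $[L:L^p]=p$, and so $K\subset L^p$. But a uniformizer at $\fq$ is not a $p$-th power in $K_\fq$. Thus $L$ has no $K$-embedding in any $K_\fq$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
By unique factorization, $P=P_1\cdots P_s$ has no nonconstant factor in $K[\ul T]$, so \S\ref{ssec:EP} applies to it. Also $\ff\ne0$, since $\cO$ is infinite. We impose finitely many congruences on $\ul t\in\cO^k$ and then sieve.

\smallskip
\noindent\emph{Primes dividing $\ff$.} Let $\fp$ divide $\ff$ with exact exponent $e\ge1$. By the definition of $\ff$, there is $\ul t_\fp\in\cO^k$ with $P(\ul t_\fp,\ul Y)\not\equiv0\bmod\fp^{e+1}$. We require
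\begin{equation}\label{eq:cong1}
\ul t\equiv\ul t_\fp\bmod\fp^{e+1}.
\end{equation}
Since $\ff$ divides $\fc(\ul t)$, the exponent of $\fp$ in $\fc(\ul t)$ is then exactly $e$.

\smallskip
\noindent\emph{Irreducibility.} Apply Lemma \ref{lem:roots} to each of $P_1,\dots,P_s$, and list all the resulting polynomials in $X$ as $f_1,\dots,f_m$, with $m\ge0$. Let $g$ be the product of the $s$ resulting polynomials $g$ and of one nonzero coefficient of $P\in\cO[\ul T][\ul Y]$. Hilbert's theorem gives $\ul t_0\in K^k$ with $g(\ul t_0)\ne0$ and all $f_i(\ul t_0,X)$ irreducible.

By Lemma \ref{lem:local}, we can choose distinct primes $\fq_0,\dots,\fq_m$ not dividing $\ff$, at which $\ul t_0$ is integral and $g(\ul t_0)$ is a unit, such that $f_i(\ul t_0,X)$ has no root in $K_{\fq_i}$ for $1\le i\le m$. The valuation rings of these completions are compact, so there is $\nu\ge1$ such that each $f_i(\ul t_0,X)$ has no root modulo $\fq_i^\nu$. We require
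\begin{equation}\label{eq:cong2}
\ul t\equiv\ul t_0\bmod\fq_i^\nu\qquad(0\le i\le m).
\end{equation}
Then no $\fq_i$ divides $g(\ul t)$. Hence $g(\ul t)\ne0$, and no $\fq_i$ divides $\fc(\ul t)$. A root in $K$ of the monic polynomial $f_i(\ul t,X)$ would lie in $\cO$ and give a root of $f_i(\ul t_0,X)$ modulo $\fq_i^\nu$. So there is none, and (i) holds by Lemma \ref{lem:roots}.

\smallskip
\noindent\emph{The other primes.} By the Chinese remainder theorem, \eqref{eq:cong1} and \eqref{eq:cong2} define a single class $\ul a\bmod\fm$, where the primes dividing $\fm$ are the $\fq_i$ and those dividing $\ff$. Let $\cR$ be the corresponding set in Theorem \ref{thm:class}. If $\fp\nmid\fm$, then $\fp\nmid\ff$, that is, $c_\fp<\Nm(\fp)^k$. Hence $\mu(\cR)>0$. For $\ul t\in\cR$, no prime $\fp\nmid\fm$ divides $\fc(\ul t)$. With the two previous steps, this gives $\fc(\ul t)=\ff$. So every $\ul t\in\cR$ satisfies (i) and (ii). \qed

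\section{Proof of Lemma \ref{lem:sieve}}\label{sec:sieve}

Choose $t_1,\dots,t_k$ independently and uniformly in $\cO_B$, so that $\mu_B$ is the law of $\ul t$. For $\fp$ a prime or the zero ideal, let $\eta_\fp=\max_a\mu_B(a+\fp)$. Proposition \ref{prop:count}(b) gives
\[
\eta_\fp\ll\Nm(\fp)^{-1}\ \text{ if }\Nm(\fp)\le B^{1/2},\qquad
\eta_{(0)}\le\eta_\fp\ll B^{-1/2}\ \text{ if }\Nm(\fp)>B^{1/2}.
\]

\subsection{Specializing one variable at a time}
For a nonzero $G\in\cO[\ul T,\ul Y]$ and $0\le j\le k$, write $G^{(j)}=G(t_1,\dots,t_j,T_{j+1},\dots,T_k,\ul Y)$. Say that $G$ \emph{vanishes modulo $\fp$ at step $j$} if $G^{(j-1)}\not\equiv0$ and $G^{(j)}\equiv0\bmod\fp$. In that case $t_j$ is a root of $G^{(j-1)}$, viewed as a nonzero polynomial in $T_j$ over the domain $(\cO/\fp)[T_{j+1},\dots,T_k,\ul Y]$. This leaves at most $\deg G$ classes for $t_j$, so
\begin{equation}\label{eq:step}
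\Pr\big(G\text{ vanishes modulo $\fp$ at step }j\ \big|\ t_1,\dots,t_{j-1}\big)\le(\deg G)\,\eta_\fp .
\end{equation}
Summing over $j$, we get
\begin{equation}\label{eq:SZ}
\Pr\big(G(\ul t,\ul Y)\equiv0\bmod\fp\big)\le k(\deg G)\,\eta_\fp\qquad\text{if }G\not\equiv0\bmod\fp .
\end{equation}

For $1\le j\le k$, view $P$ as a polynomial in $T_{j+1},\dots,T_k,\ul Y$. Its coefficients are coprime in $K[T_1,\dots,T_j]$, because a common factor divides $P$. By Gauss's lemma they are coprime in $K(T_1,\dots,T_{j-1})[T_j]$. Clearing denominators in a B\'ezout identity, as in the proof of \cite[Proposition 3.2]{BD23}, we find a nonzero
\[
\Delta_j\in\cO[T_1,\dots,T_{j-1}]
\]
in the ideal that they generate in $\cO[T_1,\dots,T_j]$.

Only finitely many primes divide all the coefficients of one of $P,\Delta_1,\dots,\Delta_k$. We may ignore them, since (a) is trivial for bounded $\Nm(\fp)$ and (b) is trivial for bounded $B$. For every other prime $\fp$, taking the least $j$ with $P^{(j)}\equiv0\bmod\fp$ shows that
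\begin{equation}\label{eq:key}
\ul t\in\cC_\fp\ \Longrightarrow\ \text{for some $j$, \ $\fp\mid\Delta_j(t_1,\dots,t_{j-1})$ and $P$ vanishes modulo $\fp$ at step $j$.}
\end{equation}

\subsection{Proof of (a)}
Fix $j$. The first condition in \eqref{eq:key} depends only on $t_1,\dots,t_{j-1}$, and has probability $O(\eta_\fp)$ by \eqref{eq:SZ}. Given these coordinates, the second has probability $O(\eta_\fp)$ by \eqref{eq:step}. Summing over $j$ gives $\mu_B(\cC_\fp)\ll\eta_\fp^2\ll\Nm(\fp)^{-2}$.

\subsection{Proof of (b)}
Fix $j$ and put $\delta=\Delta_j(t_1,\dots,t_{j-1})$. By \eqref{eq:SZ} for the zero ideal, the event $\delta=0$ has probability $O(B^{-1/2})$. Now fix $t_1,\dots,t_{j-1}$ with $\delta\ne0$. By \eqref{eq:product},
\[
\Nm(\delta\cO)=\prod_{v\in S}\|\delta\|_v\ll\prod_{i<j}H(t_i)^{\deg\Delta_j}\le B^{k\deg\Delta_j}.
\]
So only $O(1)$ primes of norm $>B^{1/2}$ divide $\delta$. By \eqref{eq:step}, the conditional probability that $P$ vanishes modulo one of them at step $j$ is $O(B^{-1/2})$. In view of \eqref{eq:key}, summing over $j$ proves (b). \qed

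\end{document}
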